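\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{1em}{}[.]

\renewcommand{\AA}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Marcut}{M\u{a}rcu\c{t}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

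\title{Coisotropic bisections and Poisson diffeomorphisms:\\ direct proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Smilde's theorem that the coisotropic bisections of a linearizable Poisson groupoid form a regular embedded Lie subgroup of the bisection group. One pointwise identity replaces the calculus of Poisson relations and the infinitesimal theory of Poisson groupoids. We also prove, by a single Moser argument and without groupoids, his result that the Poisson diffeomorphism groups of log-symplectic, elliptic symplectic, scattering-symplectic and cosymplectic manifolds are regular Lie groups.
\end{abstract}
\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Let $(M,\pi)$ be a Poisson manifold, with bracket $\{f,g\}=\pi(df,dg)$. We write $\Diff(M,\pi)$ for the group of diffeomorphisms preserving $\pi$, and $\mf{X}_c(M,\pi)$ for the Lie algebra of compactly supported vector fields preserving $\pi$. A submanifold is \textit{coisotropic} if $\pi$ vanishes on every pair of its conormal covectors.

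A \textit{Poisson groupoid} \cite{weinstein1988} is a Lie groupoid $\GG\toto M$ with a Poisson structure $\Pi$ such that the set of triples $(g,h,gh)$ is coisotropic for $\Pi\times\Pi\times(-\Pi)$. Inside the group $\Bis(\GG)$ of bisections lies the set $\Bis(\GG,\Pi)$ of coisotropic ones. For the pair groupoid of $(M,\pi)$ these are $\Diff(M)$ and $\Diff(M,\pi)$. The latter need not be an embedded Lie subgroup, since it can fail to be locally path-connected \cite{marcut}.

\subsection*{The Lie group of coisotropic bisections}
The main theorem of \cite{smilde} gives a sufficient condition. It extends a result of Rybicki on symplectic groupoids \cite{rybicki2001}.

\begin{theorem}[Smilde; Theorem \ref{thm:main} below]\label{thm:intromain}
If a Poisson groupoid $(\GG,\Pi)\toto M$, with Lie bialgebroid $(\AA,\AA^*)$, is linearizable around $M$, then $\Bis(\GG,\Pi)$ is a regular embedded Lie subgroup of $\Bis(\GG)$. Its Lie algebra is $\{v\in\Gamma_c(\AA): d_{\AA^*}v=0\}$.
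\end{theorem}

The proof in \cite{smilde}, which is the only one we know, treats coisotropic bisections as symmetries of $\Pi$ on the whole of $\GG$. It needs two structural results. The first says that $\sigma$ is coisotropic exactly when the translation $L_\sigma$ is a Poisson map. It is obtained from Weinstein's composition theorem for Poisson relations \cite{weinstein1988}, whose cleanness hypothesis has to be verified. The second is the formula $\overrightarrow{d_{\AA^*}v}=[\Pi,\overrightarrow{v}]$ of \cite[Corollary 11.4.9]{mackenzie}.

We need neither statement. Instead we record only the normal component $c(\sigma)$ of $\Pi$ along $\sigma$. Linear algebra in a single tangent space gives
\[
c(\sigma\tau)=c(\tau)\quad\Longleftrightarrow\quad \sigma\text{ is coisotropic},
\]
and this yields both the group property and regularity. One Poisson bracket in the linear model then yields both the submanifold chart and the Lie algebra. The complete proof consists of Section \ref{sec:bisections} and the two general lemmas of Section \ref{sec:subgroups}.

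The chart is the one used in \cite{smilde}, and it goes back to Weinstein \cite{weinstein1971}. The regularity argument is that of \cite[38.7]{KM}; we include it. For a Poisson Lie group, $c$ is the usual group cocycle \cite{luweinstein}. For groupoids, the corresponding cocycle on the jet groupoid is studied by Chen, Lang and Liu \cite{CLL}, who build on work of Iglesias-Ponte, Laurent-Gengoux and Xu. Differentiating the multiplication by means of bisections is a device of Xu \cite{xu}.

\subsection*{Lie groups of Poisson diffeomorphisms}
The principal application in \cite{smilde} is the following.

\begin{theorem}[Smilde; Theorem \ref{thm:diff} below]\label{thm:introdiff}
If $(M,\pi)$ is normal-crossing log-symplectic, elliptic symplectic, scattering-symplectic or of cosymplectic type, then $\Diff(M,\pi)$ is a regular initial Lie subgroup of $\Diff(M)$ with Lie algebra $\mf{X}_c(M,\pi)$. In the cosymplectic case it is embedded.
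\end{theorem}

There it is deduced from Theorem \ref{thm:intromain} using Klaasse's lifting theorem \cite{klaasse}, holonomy groupoids of almost injective Lie algebroids \cite{debord,AZ}, and a linearization theorem for Poisson groupoids \cite[Theorem 3.23]{smildelin}. The scattering case takes a further argument with LA-groupoids and the splitting theorem for Lie algebroids. Section \ref{sec:diff} replaces all of this by Taylor's formula, the exponential map of a connection on $M$, and one Moser argument for the four cases together. It also shows that in every case the Lie group topology is the one induced from $\Diff(M)$.

Exponential maps adapted to a boundary appear in \cite{ebinmarsden,michor}. The use of a vector bundle with a spray in place of a groupoid follows Crainic and \Marcut{} \cite{crainicmarcut}. Moser's method gives Lagrangian neighbourhood theorems for singular forms in \cite{cavalcantigualtieri,kirchhofflukat,smildelin}, and the observation that the Moser vector field of a scattering form is logarithmic is from \cite[Appendix A]{smilde}. We do not revisit the further results of \cite{smilde} on foliated and locally Hamiltonian diffeomorphisms, or on general divisors and Lie algebroids.

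\section{Lie subgroups in the convenient setting}\label{sec:subgroups}

\subsection{The ambient groups}
As in \cite{smilde}, we use the calculus of \cite{KM}. A map is smooth if it takes smooth curves to smooth curves, and a set is open if its preimage under every smooth curve is open. On a closed subspace of a convenient vector space, this topology is the subspace topology \cite[Section 4]{KM}.

A Lie group $G$ is \textit{regular} if, for each smooth curve $v_t$ in its Lie algebra, the equation $\dot g_t=v_t\cdot g_t$, $g_0=1$, has a solution and $g_1$ depends smoothly on the curve. A Lie subgroup $H$ is \textit{initial} if its smooth curves are the smooth curves of $G$ that lie in $H$. It is \textit{embedded} if, in addition, it has the subspace topology and is locally a closed linear subspace in charts of $G$. A \textit{parametrization} of $G$ is the inverse of a chart that sends $1$ to $0$.

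The manifold $M$ is Hausdorff and need not be compact; the arrow space $\GG$ need not be Hausdorff. Theorems \ref{thm:intromain} and \ref{thm:introdiff} refer to the following standard Lie group structures.
\begin{itemize}[noitemsep]
\item $\Diff(M)$ is open in $C^\infty(M,M)$ and is a regular Lie group with Lie algebra $\mf{X}_c(M)$. For any connection on $TM$, the map $X\mapsto\exp\circ X$ is a parametrization near $0$ \cite[42.1, 43.1]{KM}.
\item If $\GG\toto M$ has source map $\src$ and Lie algebroid $p:\AA\to M$, then $\Bis(\GG)$ is a regular Lie group with Lie algebra $\Gamma_c(\AA)$. It is parametrized near $1$ by $v\mapsto e\circ v$, where $e$ is a tubular neighbourhood of $M$ in $\GG$ with $\src\circ e=p$ \cite[Theorem 2.2]{rybicki2002}; see also \cite{schmedingwockel}.
\end{itemize}
In these groups, and in $\Gamma_c(\AA)$, the smooth curves are the smooth families of maps that, over each bounded time interval, are independent of time outside a compact subset of $M$.

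\subsection{A criterion for subgroups}
Both theorems will be proved by checking the two conditions below.

\begin{lemma}\label{lem:criterion}
Let $H$ be a subset of a regular Lie group $G$, and assume the following.
\begin{itemize}[noitemsep]
\item[(a)] There is a smooth map $c$ from $G$ to a convenient vector space such that, for any $h,g\in G$, we have $c(hg)=c(g)$ if and only if $h\in H$.
\item[(b)] There are open neighbourhoods $\mc{V}$ of $0$ in a convenient vector space and $\mc{U}$ of $1$ in $G$, and a bijection $\Theta:\mc{V}\to H\cap\mc{U}$, such that a curve $\gamma$ in $\mc{V}$ is smooth if and only if $\Theta\circ\gamma$ is smooth in $G$. Moreover, $\Theta(0)=1$ and $T_0\Theta$ is injective.
\end{itemize}
Then $H$ is a regular initial Lie subgroup with Lie algebra $\im T_0\Theta$. It is embedded if $\Theta$ is the restriction of a parametrization of $G$ to a closed subspace.
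\end{lemma}

\begin{proof}
By (a), $H$ is the stabilizer of $c$ under left translations, so it is a subgroup. By (b), the translates $h\Theta$, $h\in H$, define an atlas whose smooth curves are the smooth curves of $G$ lying in $H$. Hence the group operations of $H$ are smooth, and everything except regularity follows.

Let $v_t$ be a smooth curve in $T_1H$, and solve $\dot g_t=v_t\cdot g_t$, $g_0=1$, in $G$. The vector $\dot g_t$ is tangent to the coset $Hg_t$, on which $c$ is constant. Thus $\frac{d}{dt}c(g_t)=0$, so $c(g_t)=c(1)$ and $g_t\in H$. As $H$ is initial, both $t\mapsto g_t$ and $(v_t)\mapsto g_1$ are smooth as maps into $H$.
\end{proof}

\subsection{Moving the graph of a section}
The next lemma is the usual way to change charts on a space of sections; compare \cite[Section 43]{KM}.

\begin{lemma}\label{lem:graph}
Let $p:\AA\to M$ be a vector bundle, and let $\psi$ be a diffeomorphism between neighbourhoods of the zero section that fixes it pointwise. Then
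\[
\psi_\#(v)=\psi\circ v\circ f^{-1},\qquad f=p\circ\psi\circ v,
\]
defines a diffeomorphism between open neighbourhoods of $0$ in $\Gamma_c(\AA)$, with $\im\psi_\#(v)=\psi(\im v)$. Its derivative at $0$ is the automorphism $C$ that $\psi$ induces on the normal bundle $\AA$ of the zero section.
\end{lemma}

\begin{proof}
Take as domain the open set of those $v$ for which $f$ is defined and is a diffeomorphism. Off the support of $v$, the map $f$ is the identity and $\psi_\#(v)$ vanishes. So $\psi_\#$ preserves smooth curves, by the inverse function theorem. The same holds for $(\psi^{-1})_\#$, which is its inverse. Finally, $\psi_\#(\epsilon v)=\epsilon\,Cv+O(\epsilon^2)$ at each point.
\end{proof}

\section{Coisotropic bisections}\label{sec:bisections}

\subsection{The defect of a bisection}
Let $(\GG,\Pi)\toto M$ be a Poisson groupoid. Its multiplication $m(g,h)=gh$ is defined on $\GG^{(2)}=\{(g,h):\src(g)=\tgt(h)\}$. Say that $\xi\in T^*_{gh}\GG$ \textit{splits} as $(\xi',\xi'')\in T_g^*\GG\times T_h^*\GG$ if
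\begin{equation}\label{eq:split}
\xi(Tm(X,Y))=\xi'(X)+\xi''(Y)\qquad\text{for all }(X,Y)\in T_{(g,h)}\GG^{(2)}.
\end{equation}
This means that $(\xi',\xi'',-\xi)$ is conormal to the graph of $m$. So the definition of a Poisson groupoid says that
\begin{equation}\label{eq:mult}
\Pi(\xi,\eta)=\Pi(\xi',\eta')+\Pi(\xi'',\eta'')
\end{equation}
whenever $\xi$ splits as $(\xi',\xi'')$ and $\eta$ splits as $(\eta',\eta'')$.

We identify a bisection with its image, a submanifold that both $\src$ and $\tgt$ map diffeomorphically onto $M$. Multiplying on the left by the arrows of $\sigma$, or on the right by those of $\tau$, gives diffeomorphisms $L_\sigma$ and $R_\tau$ of $\GG$ with $L_\sigma(\tau)=\sigma\tau=R_\tau(\sigma)$. We identify $\AA$ with the normal bundle of $M$ in $\GG$, and $\AA^*$ with its conormal bundle.

\begin{definition}
The \textit{defect} of $\sigma\in\Bis(\GG)$ is the section $c(\sigma)\in\Gamma(\wedge^2\AA)$ obtained by restricting $L_\sigma^*\Pi$ to pairs of covectors in $\AA^*$.
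\end{definition}

The map $c$ takes smooth families to smooth families, so it is smooth.

\begin{proposition}\label{prop:defect}
For any $\sigma,\tau\in\Bis(\GG)$, we have $c(\sigma\tau)=c(\tau)$ if and only if $\sigma$ is coisotropic.
\end{proposition}

\begin{proof}
Let $g\in\sigma$ and $h\in\tau$ be composable, and let $\xi$ be conormal to $\sigma\tau$ at $gh$. Then $\xi'=R_\tau^*\xi$ is conormal to $\sigma$ at $g$, and $\xi''=L_\sigma^*\xi$ is conormal to $\tau$ at $h$.

We claim that $\xi$ splits as $(\xi',\xi'')$. If $X$ is tangent to $\sigma$, then $Tm(X,Y)=TL_\sigma(Y)$ and $\xi'(X)=0$, so \eqref{eq:split} holds. Symmetrically, it holds if $Y$ is tangent to $\tau$. Every $(X,Y)$ is a sum $(X_0,Y)+(X-X_0,0)$ of vectors of these two kinds: take $X_0\in T_g\sigma$ with $T\src(X_0)=T\src(X)$. This proves the claim.

Put $\xi_0=L_{\sigma\tau}^*\xi=L_\tau^*\xi''\in\AA^*$, and treat a second conormal covector $\eta$ in the same way. Then \eqref{eq:mult} reads
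\[
c(\sigma\tau)(\xi_0,\eta_0)-c(\tau)(\xi_0,\eta_0)=\Pi(\xi',\eta').
\]
As $\xi$ runs over the conormal bundle of $\sigma\tau$, the covector $\xi_0$ runs over $\AA^*$, and $\xi'$ runs over the conormal bundle of $\sigma$. The result follows.
\end{proof}

\subsection{The Lie group of coisotropic bisections}
Taking $\sigma=1$ shows that $M$ is coisotropic. So $\Pi$ has a linear part $\Pi_\lin$ on the normal bundle $p:\AA\to M$, and this defines the Lie algebroid $(\AA^*,[\cdot,\cdot],\rho_*)$. Namely, if $\ell_\alpha$ is the fibrewise linear function given by $\alpha\in\Gamma(\AA^*)$, then
\begin{equation}\label{eq:linear}
\{\ell_\alpha,\ell_\beta\}=\ell_{[\alpha,\beta]},\qquad
\{\ell_\alpha,p^*f\}=p^*(\rho_*(\alpha)f),\qquad
\{p^*f,p^*g\}=0.
\end{equation}
The groupoid is \textit{linearizable} around $M$ if there is a Poisson diffeomorphism $\psi$, equal to the identity on $M$, from a neighbourhood of $M$ in $(\AA,\Pi_\lin)$ to one in $(\GG,\Pi)$.

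\begin{theorem}\label{thm:main}
If $(\GG,\Pi)$ is linearizable around $M$, then $\Bis(\GG,\Pi)$ is a regular embedded Lie subgroup of $\Bis(\GG)$ with Lie algebra $\mf{h}=\{v\in\Gamma_c(\AA):d_{\AA^*}v=0\}$.
\end{theorem}

\begin{proof}
Let $\psi$ be a linearization. Its normal derivative $C$ preserves linear parts, so it preserves $\Pi_\lin$. Replacing $\psi$ by $\psi\circ C^{-1}$, we may assume that $C$ is the identity. By Lemma \ref{lem:graph}, $\Theta(v)=e\circ(e^{-1}\psi)_\#(v)$ is a parametrization of $\Bis(\GG)$ whose derivative at $0$ is the identity. The bisection $\Theta(v)$ is $\psi(\im v)$, so it is coisotropic exactly when $\im v$ is coisotropic for $\Pi_\lin$.

The conormal bundle of $\im v$ is spanned by the differentials of the functions $F_\alpha=\ell_\alpha-p^*\langle\alpha,v\rangle$. By \eqref{eq:linear},
\[
\{F_\alpha,F_\beta\}\circ v
=\langle[\alpha,\beta],v\rangle-\rho_*(\alpha)\langle\beta,v\rangle+\rho_*(\beta)\langle\alpha,v\rangle
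=-(d_{\AA^*}v)(\alpha,\beta).
\]
Hence $\Theta(v)$ is coisotropic if and only if $v$ lies in the closed subspace $\mf{h}$. The restriction of $\Theta$ to $\mf{h}$ therefore satisfies condition (b) of Lemma \ref{lem:criterion}, in its embedded form. Condition (a) is Proposition \ref{prop:defect}.
\end{proof}

\section{Lie groups of Poisson diffeomorphisms}\label{sec:diff}

This section proves Theorem \ref{thm:introdiff}. It is independent of Section \ref{sec:bisections}.

\subsection{The four classes in coordinates}
Each class comes with an ideal $I\subset C^\infty(M)$ and an atlas of \textit{adapted} charts $(z_1,\dots,z_n)$ in which $I$ is generated by
\[
\zeta=z_1\cdots z_r.
\]
Here $r\geq0$ depends on the chart. We write $Z$ for the zero set of $I$, and put $e_i=z_i\partial_{z_i}$ for $i\leq r$ and $e_i=\partial_{z_i}$ for $i>r$.
\begin{itemize}[noitemsep]
\item \textit{Normal-crossing log-symplectic.} The ideal $I$ is locally generated by the Pfaffian of $\pi$, and the $z_i$ are real coordinates.
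\item \textit{Elliptic symplectic.} Again $I$ is locally generated by the Pfaffian. Near a point of $Z$ it equals $(x_1^2+x_2^2)$ in suitable real coordinates. There we take $r=2$, $z_1=x_1+\sqrt{-1}\,x_2$, $z_2=\bar z_1$, and $z_i=x_i$ for $i>2$. Functions and tensors are complexified when written in such a chart.
\item \textit{Scattering-symplectic.} The ideal $I$ is the vanishing ideal of a smooth hypersurface, $r\leq1$, and $\pi$ has a smooth invertible matrix in terms of the vector fields $\zeta e_i$. In particular, $Z$ is the zero set of $\pi$.
\item \textit{Cosymplectic type.} There are pointwise independent closed one-forms $\alpha_1,\dots,\alpha_k$ and a closed two-form $\omega$, non-degenerate on $\FF=\bigcap_j\ker\alpha_j$, such that $(\FF,\omega|_\FF)$ is the symplectic foliation of $\pi$. Here $r=0$ and $Z=\emptyset$, and a chart is adapted if $\alpha_j=dz_j$ for $j\leq k$.
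\end{itemize}
In the first three cases we put $k=0$ and $\FF=TM$, and we let $\omega=\pi^{-1}$ on the dense open set $M\setminus Z$.

Poisson diffeomorphisms preserve $I$, because $I$ is determined by $\pi$. So do Poisson vector fields $X$. In the first two cases this follows from $X(\operatorname{Pf}\pi)=(\operatorname{div}X)\operatorname{Pf}\pi$, and in the third from the fact that the flow of $X$ preserves $Z$.

\begin{lemma}\label{lem:division}
In an adapted chart, let $z=z_i$ with $i\leq r$.
\begin{itemize}[noitemsep]
\item[(i)] A smooth function $f$ lies in the ideal $(z)$ if and only if its Taylor series at every point of $\{z=0\}$ is divisible by $z$. If $f_t\in(z)$ is a smooth family, then so is $f_t/z$.
\item[(ii)] If $fg\in(z)$ and $dg\wedge dz$ is nowhere zero on $\{z=0\}$, then $f\in(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For real $z$ this is Hadamard's lemma. For complex $z$, the condition is clearly necessary, and it says that $\partial_{\bar z}^jf=0$ on $\{z=0\}$ for all $j\geq0$. For every $N\geq2$, Taylor's formula then gives locally $f=za+\bar z^Nb$ with $a,b$ smooth. Since $\bar z^N/z$ is of class $C^{N-2}$, the quotient $f/z$ extends smoothly. For a family, regard $t$ as one more coordinate.

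(ii) At each point of $\{z=0\}$, the formal power series modulo $z$ form an integral domain in which the class of $g$ is non-zero. Now apply (i).
\end{proof}

If $X(\zeta)\in(\zeta)$ and $i\leq r$, the Leibniz rule gives $X(z_i)\,\zeta/z_i\in(z_i)$, so $X(z_i)\in(z_i)$ by (ii). Thus the vector fields preserving $I$ are the sections of a vector bundle $p:\AA\to M$ with local frame $(e_i)$. Let $\rho:\AA\to TM$ be the evaluation map. By (i), it identifies $\Gamma_c(\AA)$, together with its smooth curves, with a closed subspace of $\mf{X}_c(M)$. So we have closed subspaces
\[
\mf{X}_c(M,\pi)\subset\Gamma_c(\AA)\subset\mf{X}_c(M).
\]

Put $\nu=2$ in the scattering case and $\nu=0$ otherwise. In all four cases,
\begin{equation}\label{eq:nondeg}
\text{$\zeta^\nu\omega$ is smooth in the frame $(e_i)$, and its matrix is invertible if $k=0$.}
\end{equation}
Only the first two cases need an argument. Hamiltonian vector fields preserve $I$, so $\{z_i,z_j\}\in(z_i)$ for $i\leq r$. If also $j\leq r$, then $\{z_i,z_j\}\in(z_iz_j)$ by (ii). Hence $\pi$ is smooth in the frame $(e_i)$. Its Pfaffian in that frame is $\operatorname{Pf}\pi/\zeta$, which is a unit.

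\subsection{An adapted exponential map}
Glue the flat connections of adapted charts by a partition of unity. Let $\nabla$ be the resulting connection on $TM$, and $\exp$ its exponential map. Fix also a locally finite cover of $M$ by open sets $O$, each with compact closure inside an adapted chart.

\begin{lemma}\label{lem:exp}
Consider an adapted chart, and the vectors $w\in T_xM$ whose geodesic stays in it up to time one. For $i\leq r$ and $j\leq k$,
\begin{equation}\label{eq:exp}
z_i(\exp w)=P_i(w)\,z_i(x)+Q_i(w)\,dz_i(w),\qquad z_j(\exp w)=z_j(x)+\alpha_j(w),
\end{equation}
where $P_i$ and $Q_i$ are smooth and equal to $1$ on the zero section. Moreover, there is an open neighbourhood $\mc{O}$ of $0$ in $\mf{X}_c(M)$ such that every $X\in\mc{O}$ with $\exp\circ X\in\Diff(M,\pi)$ lies in $\Gamma_c(\AA)$.
\end{lemma}

\begin{proof}
The second formula holds because $\nabla\alpha_j=0$. For the first, we claim that there are smooth tensors $A,B$ with
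\[
(\nabla dz_i)(w,w)=A(w,w)\,z_i+B(w)\,dz_i(w).
\]
This condition is local, is preserved by gluing connections, and is automatic where $z_i\neq0$. So it suffices to check it near a zero $x$ of $z_i$, for the flat connection of a second adapted chart $z'$. The generators $\zeta$ and $\zeta'$ agree up to a unit. Comparing their lowest-order terms at $x$, we find a factor $z'_l$ of $\zeta'$ that vanishes at $x$ and whose differential at $x$ is proportional to $dz_i$. Lemma \ref{lem:division}(ii), applied to $\zeta\in(z_l')$, gives $z_i=uz_l'$ near $x$, and $u(x)\neq0$ because $dz_i\neq0$. Along straight lines of the chart $z'$ we have $\ddot z_i=\ddot u\,z_l'+2\dot u\,\dot z_l'$. Substituting $z_l'=z_i/u$ proves the claim.

Along a geodesic $\gamma$ we therefore have the linear equation $\ddot z_i=A(\dot\gamma,\dot\gamma)z_i+B(\dot\gamma)\dot z_i$. Its coefficients depend smoothly on $w=\dot\gamma(0)$ and vanish for $w=0$. Take $P_i$ and $Q_i$ to be its fundamental solutions at time one.

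Finally, let $\varphi=\exp\circ X$. If $X$ is small in the Whitney $C^1$ topology, then on each $O$ formula \eqref{eq:exp} applies, $Q_i\circ X$ is nowhere zero, and so is $\varphi^*dz_l\wedge dz_i$ for $l\neq i$. If $\varphi$ is Poisson, then $\varphi^*\zeta\in(z_i)$, so $\varphi^*z_i\in(z_i)$ by Lemma \ref{lem:division}(ii). Now \eqref{eq:exp} gives $X(z_i)\in(z_i)$.
\end{proof}

\subsection{The Moser argument}
Let $E=\exp\circ\rho$, defined near the zero section $M\subset\AA$. Let $y_i$ be the fibre coordinates dual to $e_i$, and let $\ell_j(a)=\alpha_j(\rho a)$. By \eqref{eq:exp},
\begin{equation}\label{eq:E}
E^*z_i=u_i\,p^*z_i\quad(i\leq r),\qquad E^*\alpha_j-p^*\alpha_j=d\ell_j\quad(j\leq k),
\end{equation}
where $u_i=P_i\circ\rho+(Q_i\circ\rho)\,y_i$ equals $1$ on $M$. We work in a fibrewise star-shaped neighbourhood of $M$ in which, over each $O$, these formulas hold and the $u_i$ have no zeros.

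Let $\widehat\FF$ be the common kernel of the closed forms $p^*\alpha_j$ and $d\ell_j$. It is an involutive subbundle of $T\AA$, equal to $T\AA$ if $k=0$. Outside $p^{-1}(Z)$, define
\[
\Omega=E^*\omega-p^*\omega,\qquad (\lambda_0)_a=p^*(\iota_{\rho a}\omega)\quad(a\in\AA).
\]
Then $w^*\lambda_0=\iota_w\omega$ for every section $w$ of $\AA$.

\begin{proposition}\label{prop:moser}
There is a diffeomorphism $\psi$ between neighbourhoods of $M$ in $\AA$ that fixes $M$ pointwise, preserves $p^{-1}(Z)$, $p^*\alpha_j$ and $\ell_j$, and satisfies $\psi^*\Omega=d\lambda_0$ on $\widehat\FF$ outside $p^{-1}(Z)$.
\end{proposition}

\begin{proof}
For $s\in[0,1]$ put $E_s(a)=E(sa)$ and $\lambda_s=\omega(\partial_sE_s,TE_s(\cdot))$. For $s=0$ this is the form $\lambda_0$ above. Cartan's formula gives $\partial_sE_s^*\omega=d\lambda_s$, so $\Omega=d\Lambda$ with $\Lambda=\int_0^1\lambda_s\,ds$. We shall solve Moser's equation
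\begin{equation}\label{eq:moser}
\iota_{Y_t}\Omega_t=\lambda_0-\Lambda\ \text{ on }\widehat\FF,\qquad\Omega_t=(1-t)\,d\lambda_0+t\,\Omega,
\end{equation}
for a vector field $Y_t$ tangent to $\widehat\FF$.

First, after multiplication by $\zeta^\nu$, the equation has smooth coefficients in the frame $(e_i,\partial_{y_i})$. Indeed, by \eqref{eq:E} the map $(s,a)\mapsto E(sa)$ pulls $\zeta$ back to a unit times $\zeta$, and $dz_i/z_i$ back to $dz_i/z_i$ plus a smooth form, for $i\leq r$. So $\zeta^\nu\lambda_s$ has smooth coefficients by \eqref{eq:nondeg}. Hence so does
\[
\zeta^\nu d\lambda_s=d(\zeta^\nu\lambda_s)-\nu\sum_{i\leq r}\frac{dz_i}{z_i}\wedge\zeta^\nu\lambda_s.
\]

Next, we evaluate along $M$. At $x\in M\setminus Z$, use $\rho$ to write $T_x\AA=T_xM\oplus T_xM$, so that $TE_s(b,a)=b+sa$ and $\widehat\FF_x=\FF_x\oplus\FF_x$. At such a point $\lambda_s=0$ and
\[
\Omega_t\big((b,a),(b',a')\big)=\omega(b,a')+\omega(a,b')+t\,\omega(a,a'),
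\]
which is non-degenerate on $\FF_x\oplus\FF_x$. At $x\in Z$ we have $k=0$. By continuity, the coefficients of $\zeta^\nu\lambda_s$ vanish there too, and the matrix of $\zeta^\nu\Omega_t$ is
$\left(\begin{smallmatrix}0&W\\ W&tW\end{smallmatrix}\right)$,
where $W$ is the invertible matrix of \eqref{eq:nondeg}.

It follows that near $M$, for all $t\in[0,1]$, equation \eqref{eq:moser} has a unique solution outside $p^{-1}(Z)$. This solution extends as a smooth combination of the $e_i$ and $\partial_{y_i}$ that vanishes along $M$. Its flow $\psi_t$ exists up to time one near $M$ and fixes $M$. The flow preserves $p^{-1}(Z)$ because $Y_t(\zeta)\in(\zeta)$, and it preserves $p^*\alpha_j$ and $\ell_j$ because $Y_t$ is tangent to $\widehat\FF$. Finally,
\[
\partial_t\psi_t^*\Omega_t=\psi_t^*\,d(\iota_{Y_t}\Omega_t+\Lambda-\lambda_0)
\]
vanishes on $\widehat\FF$, by \eqref{eq:moser} and involutivity. Take $\psi=\psi_1$.
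\end{proof}

\subsection{The Lie group structure}
It remains to apply the lemmas of Section \ref{sec:subgroups}.

\begin{theorem}\label{thm:diff}
In each of the four cases, $\Diff(M,\pi)$ is a regular initial Lie subgroup of $\Diff(M)$ with Lie algebra $\mf{X}_c(M,\pi)$, and it has the subspace topology. In the cosymplectic case it is embedded.
\end{theorem}

\begin{proof}
Let $\psi$ be given by Proposition \ref{prop:moser}, and let $\psi_\#:\mc{W}\to\mc{W}'$ be the diffeomorphism of Lemma \ref{lem:graph}. Since $\Gamma_c(\AA)$ is closed in $\mf{X}_c(M)$, we can shrink these sets and the set $\mc{O}$ of Lemma \ref{lem:exp} so that $\mc{W}'=\mc{O}\cap\Gamma_c(\AA)$ and $X\mapsto\exp\circ X$ is a parametrization $\mc{O}\to\mc{U}\subset\Diff(M)$. Define
\[
\Theta:\mc{W}\to\mc{U},\qquad\Theta(w)=E\circ\psi_\#(w).
\]
This map is a homeomorphism onto its image, and a curve in $\mc{W}$ is smooth if and only if its image is. By Lemma \ref{lem:exp}, the image of $\Theta$ contains $\Diff(M,\pi)\cap\mc{U}$.

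We claim that $\varphi=\Theta(w)$ is a Poisson map if and only if $w$ is a Poisson vector field. Put $f=p\circ\psi\circ w$, so that $\varphi\circ f=E\circ\psi\circ w$. Both $f$ and $\varphi$ preserve $M\setminus Z$, and by density it suffices to work there. We have $f^*\alpha_j=\alpha_j$, so $f$ preserves $\FF$. By \eqref{eq:E},
\[
f^*(\varphi^*\alpha_j-\alpha_j)=w^*\psi^*d\ell_j=w^*d\ell_j=\LL_w\alpha_j.
\]
Hence $\varphi$ preserves $\FF$ if and only if the flow of $w$ does. In that case the tangent map of $w:M\to\AA$ sends $\FF$ into $\widehat\FF$, so on $\FF$ we have
\[
f^*(\varphi^*\omega-\omega)=w^*\psi^*\Omega=w^*d\lambda_0=\LL_w\omega.
\]
Preserving $\pi$ means preserving $\FF$ and $\omega|_\FF$, so the claim follows.

Thus $\Theta$ restricts to a bijection $\mc{W}\cap\mf{X}_c(M,\pi)\to\Diff(M,\pi)\cap\mc{U}$. Its derivative at $0$ is the restriction of the automorphism $C$ of $\Gamma_c(\AA)$, so condition (b) of Lemma \ref{lem:criterion} holds. Condition (a) holds with $c(\varphi)=\varphi^*\pi$. The Lie algebra consists of the initial velocities of smooth curves in $\Diff(M,\pi)$ starting at the identity. These lie in $\mf{X}_c(M,\pi)$, and every element of $\mf{X}_c(M,\pi)$ is the initial velocity of its flow. In the cosymplectic case $\AA=TM$, so $\Theta$ is a parametrization of $\Diff(M)$ and the subgroup is embedded.
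\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{AZ} I.~Androulidakis and M.~Zambon. Almost regular Poisson manifolds and their holonomy groupoids. \textit{Selecta Math.} 23, 2017.
\bibitem{cavalcantigualtieri} G.~R.~Cavalcanti and M.~Gualtieri. Stable generalized complex structures. arXiv:1503.06357.
\bibitem{CLL} Z.~Chen, H.~Lang and Z.~Liu. On the reduced space of multiplicative multivectors. arXiv:2003.13384.
\bibitem{crainicmarcut} M.~Crainic and I.~\Marcut. On the existence of symplectic realizations. \textit{J. Symplectic Geom.} 9, 2011.
\bibitem{debord} C.~Debord. Holonomy groupoids of singular foliations. \textit{J. Differential Geom.} 58, 2001.
\bibitem{ebinmarsden} D.~G.~Ebin and J.~Marsden. Groups of diffeomorphisms and the motion of an incompressible fluid. \textit{Ann. of Math.} 92, 1970.
\bibitem{kirchhofflukat} C.~Kirchhoff-Lukat. Lagrangian branes with boundary and symplectic methods for stable generalized complex manifolds. arXiv:1901.10438.
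\bibitem{klaasse} R.~L.~Klaasse. Poisson structures of divisor-type. Preprint, 2018.
\bibitem{KM} A.~Kriegl and P.~W.~Michor. \textit{The Convenient Setting of Global Analysis}. Amer. Math. Soc., 1997.
\bibitem{luweinstein} J.-H.~Lu and A.~Weinstein. Poisson Lie groups, dressing transformations, and Bruhat decompositions. \textit{J. Differential Geom.} 31, 1990.
\bibitem{mackenzie} K.~C.~H.~Mackenzie. \textit{General Theory of Lie Groupoids and Lie Algebroids}. Cambridge Univ. Press, 2005.
\bibitem{marcut} I.~\Marcut. Poisson structures whose Poisson diffeomorphism group is not locally path-connected. arXiv:2001.00644.
\bibitem{michor} P.~W.~Michor. Manifolds of mappings for continuum mechanics. arXiv:1909.00445.
\bibitem{rybicki2001} T.~Rybicki. On the group of Lagrangian bisections of a symplectic groupoid. \textit{Banach Center Publ.} 54, 2001.
\bibitem{rybicki2002} T.~Rybicki. A Lie group structure on strict groups. \textit{Publ. Math. Debrecen} 61, 2002.
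\bibitem{schmedingwockel} A.~Schmeding and C.~Wockel. The Lie group of bisections of a Lie groupoid. \textit{Ann. Global Anal. Geom.} 48, 2015.
\bibitem{smilde} W.~Smilde. Lie groups of Poisson diffeomorphisms. arXiv:2108.11490.
\bibitem{smildelin} W.~Smilde. Linearization of Poisson groupoids. arXiv:2108.11491.
\bibitem{weinstein1971} A.~Weinstein. Symplectic manifolds and their Lagrangian submanifolds. \textit{Adv. Math.} 6, 1971.
\bibitem{weinstein1988} A.~Weinstein. Coisotropic calculus and Poisson groupoids. \textit{J. Math. Soc. Japan} 40, 1988.
\bibitem{xu} P.~Xu. On Poisson groupoids. \textit{Internat. J. Math.} 6, 1995.
\end{thebibliography}
\end{document}
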